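# The maximum likelihood lengthscale of a Gaussian process: sharp size, general kernels, and jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karvonen and Oates proved that, for Sobolev kernels, the maximum likelihood lengthscale is infinite exactly when the data are constant, and asked for a quantitative version. We determine the estimator up to constant factors, uniformly on bounded sets of data, for every smoothness, dimension and design. We also find its exact asymptotics near constant data. We extend their dichotomy to all integrable Hölder kernels and characterise the smooth kernels for which it holds. For decreasing radial kernels, we show that the fitted predictive law is discontinuous on a set of dimension at least $n-1$, for every $n$-point design and every nugget. Finally, their conjecture on cross-validation holds if and only if the smoothness is less than 2.

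## 1. Setting and previous results

A *kernel* is a continuous, even, strictly positive definite function $\Phi:\mathbb R^d\to\mathbb R$. By rescaling the data we assume $\Phi(0)=1$. Then $\Phi(x)=\int e^{i\xi\cdot x}d\mu(\xi)$ for a symmetric probability measure $\mu$.

A *design* is a set $X=\{x_1,\dots,x_n\}$ of $n\ge2$ distinct points. Let $y\in\mathbb R^n$ be the observations minus the prior mean, and call $y$ *constant* if $y\in\mathbb R\mathbf 1$. Put
$$K_\lambda=\big(\Phi((x_i-x_j)/\lambda)\big)_{i,j},\qquad F_y(\lambda)=y^TK_\lambda^{-1}y,\qquad D(\lambda)=\log\det K_\lambda .$$
A maximum likelihood estimate $\hat\lambda$ is any global minimiser of
$$\ell(\lambda\mid y)=F_y(\lambda)+D(\lambda).$$
When $\Phi$ vanishes at infinity we allow $\lambda=0$, with $K_0=I$. The predictive variance at $x_0\notin X$ is denoted $P_\lambda^2(x_0)$. The symbol $\asymp$ means two-sided bounds with positive constants, in the Loewner order for matrices.

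A *Sobolev kernel of smoothness* $\nu>0$ is an integrable kernel whose spectral density satisfies $\rho(\xi)\asymp(1+|\xi|^2)^{-\nu-d/2}$. Matérn kernels are examples. For Sobolev kernels, the main theorem of Karvonen and Oates [1, Theorem 2.3] is the dichotomy
$$\lim_{\lambda\to\infty}\ell(\lambda\mid y)=\begin{cases}-\infty&\text{if $y$ is constant},\\+\infty&\text{otherwise.}\end{cases}\tag{1}$$
Their paper leaves four questions open.

1. **Size.** They ask for a lower bound on $\hat\lambda$ in terms of how far $y$ is from constant [1, Remark 2.4].
2. **Other kernels.** They extend the first half of (1) to kernels whose local reproducing kernel Hilbert space contains the constants. For smooth kernels such as the Gaussian they obtain only the first half, and only for $d=1$ [1, Theorem 5.4].
3. **Continuity.** They show that predictions are not Hellinger–Lipschitz, using data that approach the line $\mathbb R\mathbf 1$. With a nugget, they conclude well-posedness provided $\hat\lambda$ is continuous in the data [1, §2.4, §4.1].
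4. **Cross-validation.** They conjecture the second half of (1) for leave-one-out cross-validation [1, §3.1].

To my knowledge, [1] is still the best result on these questions. Likelihood tails for a fixed data vector are studied in [2, 3]. The recent papers [4, 5] treat the Gaussian kernel as $n\to\infty$. Multimodal likelihoods have long been observed in examples [6; 7, §5.4.1].

Flat limits of kernel matrices are analysed in [8, 9]. The polynomial grading and rescaling that I use come from that literature.

## 2. Results

### The size of the estimator

Suppose $\mu$ has a density $\rho\asymp\rho_0$, where $\rho_0$ is radial and nonincreasing. We say that $\Phi$ has *order* $\nu\in(0,\infty)$ if $\mu(|\xi|>t)\asymp t^{-2\nu}$ for $t\ge1$. It has *order* $\infty$ if all moments of $\mu$ are finite. Every Sobolev kernel of smoothness $\nu$ has order $\nu$. Gaussian and inverse multiquadric kernels have order $\infty$.

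Let $V_k\subset\mathbb R^n$ consist of the restrictions to $X$ of polynomials of degree at most $k$, with $V_{-1}=0$. Let $r$ be the least $k$ with $V_k=\mathbb R^n$, and let $\deg y$ be the least $k$ with $y\in V_k$. Let $Q_k$ be the orthogonal projection onto $V_k\cap V_{k-1}^\perp$. Put
$$n_k=\operatorname{rank}Q_k,\qquad \kappa_k=\min(k,\nu),\qquad S=\sum_{k=0}^r n_k\kappa_k,\qquad E_k(y)=\operatorname{dist}(y,V_{k-1}).$$
For $k\ge1$ define $g_k(0)=\infty$ and
$$g_k(s)=\begin{cases}s^{-1/\kappa_k},&k\ne\nu,\\ s^{-1/\nu}\,[\log(e+1/s)]^{1/(2\nu)},&k=\nu.\end{cases}$$
For $a\in\mathbb R^n$ write $p_a(\xi)=\sum_ja_je^{i\xi\cdot x_j}$.

**Theorem 1.** *Let $\Phi$ have order $\nu\in(0,\infty]$, let $X$ be any design, and let $M>0$.*

**(a)** *For every nonconstant $y$ with $|y|\le M$ a minimiser $\hat\lambda\in[0,\infty)$ exists, and every minimiser satisfies*
$$1+\hat\lambda\asymp\Lambda(y):=\min_{1\le k\le r}g_k(E_k(y)).$$
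*The constants depend only on $\Phi$, $X$ and $M$.*

**(b)** *Fix $x_0\notin X$. Let $k_0$ be the least degree of a polynomial that vanishes on $X$ but not at $x_0$. Uniformly over the same data, $P^2_{\hat\lambda}(x_0)\asymp\Lambda(y)^{-2\kappa_{k_0}}$, with an extra factor $\log(e+\Lambda(y))$ if $k_0=\nu$.*

**(c)** *Suppose that $\nu=\infty$, or that $\Phi$ is a Sobolev kernel with $|\xi|^{2\nu+d}\rho(\xi)\to A$ as $|\xi|\to\infty$, as holds for Matérn kernels. Let $y=\alpha\mathbf 1+\delta u$, with $\alpha$ and $u$ fixed and $k=\deg u\ge1$. Then $\hat\lambda/g_k(\delta)$ has a finite positive limit as $\delta\downarrow0$. If $k>\nu$, then*
$$\hat\lambda\sim\Big(\frac{S}{\nu\,\mathcal N(u)\,\delta^2}\Big)^{1/(2\nu)},\qquad \mathcal N(u)=\max_{0\ne a\perp V_{\lfloor\nu\rfloor}}\frac{(a^Tu)^2}{A\int|p_a(\xi)|^2|\xi|^{-2\nu-d}d\xi}.$$

With $\delta=\operatorname{dist}(y,\mathbb R\mathbf 1)$, part (a) gives
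$$c\,g_r(\delta)\le1+\hat\lambda\le C\,g_1(\delta).$$
Both orders are attained, by perturbations of degree $r$ and degree $1$ respectively. This answers question 1 with the optimal rate.

For example, take the Matérn-$5/2$ kernel and $n\ge4$ points on a line. A perturbation of size $\delta$ gives $\hat\lambda\asymp\delta^{-1}$ if it is linear, $\delta^{-1/2}$ if it is quadratic, and $\delta^{-2/5}$ if it has higher degree.

### The scope of the dichotomy

Consider two conditions on an arbitrary kernel.

- **(Z)** Every polynomial that vanishes on $\operatorname{supp}\mu$ vanishes at $0$.
- **(L)** $1-\Phi(x)=o\big(1/\log(1/|x|)\big)$ as $x\to0$.

Condition (Z) holds if $\mu$ has a nonzero absolutely continuous part, and in particular if $\Phi$ is integrable. It always holds for $d=1$, since strict positive definiteness forces infinite support. Condition (L) holds for every Hölder continuous kernel.

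**Theorem 2.** *Let $\Phi$ be any kernel on $\mathbb R^d$.*

**(a)** *Under (Z), the first half of (1) holds for every design.*

**(b)** *Under (L), the second half of (1) holds for every design.*

**(c)** *If $\Phi\in C^\infty$ and (Z) fails, there is a design on which $\ell(\lambda\mid y)\to+\infty$ for every $y\neq0$. Hence a smooth kernel satisfies (1) on all designs if and only if (Z) holds.*

**(d)** *In (L), $o$ cannot be replaced by $O$, even for integrable kernels with positive spectral density.*

Part (c) applies to $\sin|x|/|x|$ on $\mathbb R^3$. This function is strictly positive definite [10], and its spectral measure lies on the unit sphere.

### Jumps away from constant data

For a nugget $\tau\ge0$, replace $K_\lambda$ by $K_\lambda+\tau I$ in the likelihood and the predictive law. We minimise over $[\lambda_-,\infty]$, where $\lambda_-=0$ means no constraint. For $\tau>0$ put $K_\infty=\mathbf 1\mathbf 1^T$. For $\tau=0$ and nonconstant $y$ put $\ell(\infty\mid y)=+\infty$.

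**Theorem 3.** *Let $\Phi(x)=\phi(|x|)$ be a kernel satisfying (L), with $\phi$ positive, nonincreasing and tending to $0$. Fix any design, any $\tau\ge0$ and any $x_0\notin X$.*

**(a)** *There are $\lambda_0>0$ and a nonempty open set $U$ of nonconstant vectors with the following property. For every $\lambda_-\in[0,\lambda_0]$, every rule for selecting a global minimiser and every $u\in U$, the ray $\{tu:t>0\}$ contains a point at which*

- *there are at least two global minimisers, and*
- *the map $y\mapsto P^2_{\hat\lambda(y)}(x_0)$ is discontinuous.*

**(b)** *Let $\Phi$ be Matérn, $n\ge3$ and $\lambda_-=0$. Suppose $h<h'<2h$, where $h=\min_{j\ge2}|x_1-x_j|$ and $h'=\min_{2\le j<k}|x_j-x_k|$. Then $U$ can be chosen so that both minimisers are positive. They are also finite if $\tau=0$.*

The Gaussian predictive law is therefore discontinuous in the weak topology, and hence in the Hellinger, total variation and Wasserstein metrics. The discontinuity set has Hausdorff dimension at least $n-1$, because its radial projection contains an open subset of the sphere.

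In particular, the continuity proviso in [1, §4.1] never holds for these kernels. Part (b) shows that jumps also occur between interior values of $\lambda$.

### Other estimators

In its standard closed form [7, §5.4.2], the leave-one-out objective of [1] is
$$\ell_{\rm CV}(\lambda\mid y)=\sum_{j=1}^n\left[\frac{(K_\lambda^{-1}y)_j^2}{(K_\lambda^{-1})_{jj}}-\log(K_\lambda^{-1})_{jj}\right].$$
Estimating a scale parameter jointly with $\lambda$ amounts to minimising $\ell_{\rm prof}=n\log F_y+D$. Limits below are as $\lambda\to\infty$.

**Theorem 4.** *Let $\Phi$ have order $\nu$.*

**(a)** *If $\nu<2$, then $\ell_{\rm CV}\to+\infty$ for every design and every nonconstant $y$. If $\nu\ge2$, there are a three-point design and nonconstant data with $\ell_{\rm CV}\to-\infty$.*

**(b)** *Let $y\ne0$ and $k=\deg y$. Then $\ell_{\rm prof}\to-\infty$ if $n\kappa_k<S$, and $\ell_{\rm prof}\to+\infty$ if $n\kappa_k>S$.*

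Part (b) contains [1, Theorem 3.5], which is the case $k=0$. For Matérn-$3/2$ and $n\ge5$ points on a line, it shows that linear data also give an infinite estimate.

## 3. A two-sided estimate for the kernel matrix

We will repeatedly use
$$a^TK_\lambda a=\int|p_a(\xi/\lambda)|^2d\mu(\xi),\qquad F_y(\lambda)=\max_{a\ne0}\frac{(a^Ty)^2}{a^TK_\lambda a}.\tag{2}$$

For $\lambda\ge1$ define
$$\omega_k(\lambda)=\begin{cases}\lambda^{-2\kappa_k},&k\ne\nu,\\\lambda^{-2\nu}\log(e\lambda),&k=\nu,\end{cases}\qquad\Omega_\lambda=\sum_{k=0}^r\omega_k(\lambda)Q_k.$$
These weights are nonincreasing in both $k$ and $\lambda$. With $\beta=\min(1,\nu)$, they satisfy
$$t^{-2k}\le\frac{\omega_k(t\lambda)}{\omega_k(\lambda)}\le t^{-\beta}\qquad(k\ge1,\ \ t,\lambda\ge1).\tag{3}$$

**Lemma 5.** *If $\Phi$ has order $\nu$, then $K_\lambda\asymp\Omega_\lambda$ uniformly for $\lambda\ge1$.*

*Proof.* A vector $a\in\operatorname{ran}Q_k$ annihilates polynomials of degree below $k$. Taylor's formula therefore gives, for all $\eta\in\mathbb R^d$,
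$$p_a(\eta)=i^km_a(\eta)+O(|a||\eta|^{k+1}),\qquad|p_a(\eta)|\le C|a|\min(1,|\eta|)^k,\tag{4}$$
where $m_a(\eta)=\frac1{k!}\sum_ja_j(\eta\cdot x_j)^k$. If $m_a\equiv0$, then $a$ also annihilates all monomials of degree $k$. In that case $a\perp V_k$, so $a=0$.

*Uniform measure on a ball.* Let $J_t(a)$ be the average of $|p_a(t\xi)|^2$ over $|\xi|\le1$. Consider the quadratic form
$$b\mapsto J_t\Big(\sum_k\min(1,t)^{-k}Q_kb\Big).$$
It is continuous in $t\in(0,\infty)$. It is positive definite, because distinct exponentials are linearly independent on a ball.

As $t\to\infty$ the form tends to $|b|^2$, by the Riemann–Lebesgue lemma. As $t\to0$ it tends, by (4), to the average of $|\sum_ki^km_{Q_kb}|^2$. This limit is positive definite, since the summands are homogeneous of distinct degrees and do not all vanish when $b\ne0$. By compactness,
$$J_t(a)\asymp\sum_k\min(1,t)^{2k}|Q_ka|^2\qquad\text{uniformly in }t>0.$$

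The average of $\min(1,|\xi|/\lambda)^{2k}$ over $|\xi|\le R$ is comparable to $\min(1,R/\lambda)^{2k}$. Taking $t=R/\lambda$, we obtain, uniformly in $R$ and $\lambda$,
$$\int_{|\xi|\le R}|p_a(\xi/\lambda)|^2d\xi\asymp\sum_k|Q_ka|^2\int_{|\xi|\le R}\min(1,|\xi|/\lambda)^{2k}d\xi.$$

*General case.* Write $\rho_0=\int_0^\infty1_{\{\rho_0>s\}}\,ds$. Each superlevel set is a centred ball up to a null set. Integrating the last display in $s$ and using $\rho\asymp\rho_0$ gives
$$a^TK_\lambda a\asymp\sum_k|Q_ka|^2\int\min(1,|\xi|/\lambda)^{2k}d\mu.$$
The integral equals $1$ for $k=0$. For $k\ge1$ it equals
$$2k\lambda^{-2k}\int_0^\lambda t^{2k-1}\mu(|\xi|>t)\,dt\asymp\omega_k(\lambda).\qquad∎$$

Lemma 5 implies that, uniformly in $y$ and $\lambda\ge1$,
$$F_y(\lambda)\asymp\sum_k\frac{|Q_ky|^2}{\omega_k(\lambda)},\qquad D(\lambda)=\Delta(\lambda)+O(1),\quad\text{where }\Delta=\sum_kn_k\log\omega_k.\tag{5}$$
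In particular, for each fixed $y\ne0$,
$$F_y(\lambda)\asymp1/\omega_{\deg y}(\lambda).\tag{6}$$

**Lemma 6.** *Under the hypothesis of Theorem 1(c), $W_\lambda=\Omega_\lambda^{-1/2}K_\lambda\Omega_\lambda^{-1/2}$ converges to a positive definite matrix $W$ as $\lambda\to\infty$. If $\nu<\infty$, then $W$ preserves $V_{\lfloor\nu\rfloor}^\perp$, and on that space*
$$a^TWa=A\int|p_a(\xi)|^2|\xi|^{-2\nu-d}d\xi.$$

*Proof.* Take $a\in\operatorname{ran}Q_k$ and $b\in\operatorname{ran}Q_l$ with $k\le l$. Then $a^TW_\lambda b$ is the $L^2(\mu)$ inner product of
$$f_a=\omega_k^{-1/2}p_a(\cdot/\lambda)\quad\text{and}\quad f_b=\omega_l^{-1/2}p_b(\cdot/\lambda).$$

Suppose first that $k<\nu$. By (4) and dominated convergence, $f_a\to i^km_a$ in $L^2(\mu)$. If $l<\nu$, the same applies to $f_b$, so the entry converges. If $l\ge\nu$, then $f_b$ is bounded in $L^2(\mu)$ by Lemma 5 and tends to $0$ pointwise by (4). It therefore tends to $0$ weakly, and the entry tends to $0$.

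Now let $k\ge\nu$. Since $\rho\le C|\xi|^{-2\nu-d}$, we have
$$\int\min(1,|\xi|/\lambda)^jd\mu=O(\lambda^{-2\nu})\qquad\text{for }j>2\nu.\tag{7}$$

- If $k=\nu<l$, then (4) and (7) show that the entry is $O((\log\lambda)^{-1/2})$.
- If $k=l=\nu$, they show that the entry equals $\big(\int_{|\xi|\le\lambda}m_am_b\,\rho\,d\xi+O(1)\big)/\log(e\lambda)$. In polar coordinates this tends to $A\int_{\mathbb S^{d-1}}m_am_b$.
- If $k>\nu$, substitute $\xi=\lambda\eta$. Dominated convergence gives the limit $A\int p_a\overline{p_b}\,|\eta|^{-2\nu-d}d\eta$.

The limit is positive definite by Lemma 5. ∎

## 4. Proof of Theorem 1

**(a)** Put $G(\lambda)=\max_{1\le k\le r}E_k(y)^2/\omega_k(\lambda)$. We have $E_k(y)^2=\sum_{l\ge k}|Q_ly|^2$, and $\omega_k$ is nonincreasing in $k$. So (5) gives
$$F_y(\lambda)\asymp|Q_0y|^2+G(\lambda).$$

Let $\lambda_*=\max(1,\Lambda(y))$. Since $E_k(y)\le M$, the quantity $\Lambda(y)$ is bounded below, and so $\lambda_*\asymp\Lambda(y)$.

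Direct substitution shows that $\omega_k(\max(1,g_k(s)))\asymp s^2$ for $0<s\le M$. Also $\lambda_*\le\max(1,g_k(E_k(y)))$ for every $k$, with equality for some $k$. Hence $G(\lambda_*)\asymp1$, and
$$\ell(\lambda_*\mid y)\le\Delta(\lambda_*)+C.$$

If $\lambda=t\lambda_*$ with $t\ge1$, then (3) and (5) give
$$\ell(\lambda\mid y)-\ell(\lambda_*\mid y)\ge ct^\beta-2nr\log t-C.$$
If $0\le\lambda\le\lambda_*$, put $t=\lambda_*/\max(1,\lambda)$. Using $F_y\ge0$, the boundedness of $D$ on $[0,1]$, and (3), we get
$$\ell(\lambda\mid y)-\ell(\lambda_*\mid y)\ge(n-1)\beta\log t-C.$$
Both right-hand sides are positive once $t$ exceeds a constant depending only on $\Phi$, $X$ and $M$. Since $\ell$ is continuous on $[0,\infty)$, a minimiser exists, and every minimiser satisfies $\max(1,\hat\lambda)\asymp\lambda_*$.

**(b)** On the design $X\cup\{x_0\}$, let $e_0$ be the indicator vector of $x_0$. Its degree is $k_0$, and the Schur complement formula gives $P_\lambda^2(x_0)=1/F_{e_0}(\lambda)$. By (6), and by continuity on $[0,1]$,
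$$P^2_\lambda(x_0)\asymp\omega_{k_0}(\max(1,\lambda)).$$
Now apply (a) and (3).

**(c)** For $l\ge1$ we have $E_l(y)=\delta E_l(u)$, which is positive exactly when $l\le k$. Hence $\Lambda(y)\asymp g_k(\delta)$. By (a), $\hat\lambda/g_k(\delta)$ stays in a compact subset of $(0,\infty)$ for small $\delta$.

Set $\lambda=tg_k(\delta)$ and $z=t^{\kappa_k}$. Locally uniformly in $t$,
$$\Omega_\lambda^{-1/2}y\to\alpha\mathbf 1+zw,\qquad w=\begin{cases}Q_ku,&k<\nu,\\\sqrt\nu\,Q_ku,&k=\nu,\\\sum_{l>\nu}Q_lu,&k>\nu.\end{cases}$$
In each case $w\ne0$. Since $D=\log\det W_\lambda+\Delta$, Lemma 6 gives, again locally uniformly,
$$\ell(\lambda\mid y)-D(g_k(\delta))\to(\alpha\mathbf 1+zw)^TW^{-1}(\alpha\mathbf 1+zw)-\frac{2S}{\kappa_k}\log z.$$
The limit is strictly convex in $z>0$ and tends to $+\infty$ at both ends. It has a unique minimiser $z_*$, so $\hat\lambda/g_k(\delta)\to z_*^{1/\kappa_k}$.

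If $k>\nu$, Lemma 6 gives $\mathbf 1^TW^{-1}w=0$ and $w^TW^{-1}w=\mathcal N(u)$. Hence $z_*^2=S/(\nu\mathcal N(u))$. ∎

## 5. Proof of Theorem 2

**Lemma 7.** *For every kernel and design there are $c>0$ and an integer $N\ge1$ such that $K_\lambda\succeq c\lambda^{-2N}I$ for all large $\lambda$. In particular, $D(\lambda)\ge-C\log\lambda$ for large $\lambda$.*

*Proof.* Define
$$T(\varepsilon)_{jk}=\int_{|\xi|\le R}e^{i\varepsilon\xi\cdot(x_j-x_k)}d\mu(\xi).$$
As $R\to\infty$, $T(1)$ tends to $K_1\succ0$. Fix $R$ with $T(1)\succ0$.

For $\varepsilon>0$ we have $0\preceq T(\varepsilon)\preceq K_{1/\varepsilon}$. The function $\det T(\varepsilon)$ is entire and not identically zero, so it vanishes to finite order at $0$. Thus $\det T(\varepsilon)\ge c\varepsilon^{2N}$ for some $N$ and all small $\varepsilon>0$. All eigenvalues of $T(\varepsilon)$ are at most $n$, so the smallest is at least $cn^{1-n}\varepsilon^{2N}$. ∎

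**(a)** Let $\Pi$ be the space of complex polynomials of degree less than $N$. Give it the seminorms
$$\|q\|_R^2=\int_{|\xi|\le R}|q|^2d\mu.$$
Their null spaces decrease with $R$. Since $\Pi$ is finite-dimensional, they are constant from some $R$ onwards. Fix such an $R$.

If $\|q\|_R=0$, then $q$ vanishes on $\operatorname{supp}\mu$, and (Z) gives $q(0)=0$. By finite-dimensionality,
$$|q(0)|\le C\|q\|_R\qquad(q\in\Pi).$$

Let $\lambda$ be large and $a^TK_\lambda a\le1$. Lemma 7 gives $|a|\le C\lambda^N$. Let $q\in\Pi$ be the Taylor polynomial of $\xi\mapsto p_a(\xi/\lambda)$ at $0$. On $|\xi|\le R$ the remainder is at most $C|a|\lambda^{-N}\le C'$. By (2), $\|q\|_R\le1+C'$.

Therefore $|a^T\mathbf 1|=|q(0)|$ is bounded independently of $a$ and $\lambda$. By (2),
$$F_{\mathbf 1}(\lambda)=O(1)\qquad(\lambda\to\infty).\tag{8}$$
Finally, $K_\lambda\to\mathbf 1\mathbf 1^T$, so $D(\lambda)\to-\infty$.

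**(b)** Suppose $y_i\ne y_j$. Taking $a=e_i-e_j$ in (2) gives
$$F_y(\lambda)\ge\frac{(y_i-y_j)^2}{2\,[1-\Phi((x_i-x_j)/\lambda)]}.\tag{9}$$
By (L), $F_y(\lambda)/\log\lambda\to\infty$. Lemma 7 completes the proof.

**(c)** Since (Z) fails, some real polynomial $q=\sum_{|\gamma|\le k}q_\gamma\xi^\gamma$ vanishes on $\operatorname{supp}\mu$ and has $q(0)=1$. Because $\mu$ is symmetric, we may replace $q$ by its even part.

Take $X=\{0,\dots,k\}^d$. No nonzero polynomial of degree at most $k$ vanishes on $X$. So there are real vectors $a=a(\lambda)$ with $|a|=O(\lambda^k)$ and
$$\sum_ja_jx_j^\gamma=\gamma!\,q_\gamma(\lambda/i)^{|\gamma|}\qquad(|\gamma|\le k).$$
The right-hand sides are real because $q$ is even. Taylor's formula gives, for all $\xi$,
$$p_a(\xi/\lambda)=q(\xi)+O(|\xi|^{k+1}/\lambda).$$

Since $\Phi$ is smooth, $\mu$ has all moments. Hence $a^TK_\lambda a=O(\lambda^{-2})$, while $a^T\mathbf 1=1$. So $F_{\mathbf 1}(\lambda)\ge c\lambda^2$, and Lemma 7 proves the claim for nonzero constant $y$. Nonconstant $y$ are covered by (b).

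**(d)** Let $L_j=2^{2^j}$, so that $L_j=L_{j-1}^2$. On $\mathbb R$ define
$$\Phi(x)=e^{-x^2}\sum_{j\ge1}2^{-j}\cos(\pi L_jx).$$
This function is integrable, and its spectral density is a positive mixture of Gaussians. For $L_{j+1}^{-1}\le|x|\le L_j^{-1}$,
$$1-\Phi(x)\le x^2+\tfrac12\pi^2L_{j-1}^2x^2+2\sum_{l\ge j}2^{-l}=O(2^{-j})=O\big(1/\log(1/|x|)\big).$$

Take $X=\{0,1,2\}$, $u=(1,-1,1)^T$ and $\lambda=L_j$. The ratio $L_l/L_j$ is an even integer for $l>j$ and is at most $L_j^{-1/2}$ for $l<j$. Therefore
$$K_{L_j}=(1-2^{-j})\mathbf 1\mathbf 1^T+2^{-j}uu^T+O(1/L_j).$$
The main term has rank two, so $D(L_j)\le-2^j\log2+C$.

Let $\Gamma_\lambda$ be the kernel matrix of $e^{-x^2}$ on $X$. Each summand of $\Phi$ is positive definite, so keeping only the $j$th gives
$$K_{L_j}\succeq2^{-j}\operatorname{diag}(u)\,\Gamma_{L_j}\operatorname{diag}(u).$$
By (8) for the Gaussian kernel, $F_u(L_j)\le2^j\,\mathbf 1^T\Gamma_{L_j}^{-1}\mathbf 1\le C_02^j$. If $0<C_0t^2<\log2$, then $\ell(L_j\mid tu)\to-\infty$, although $tu$ is nonconstant. ∎

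## 6. Proof of Theorem 3

Write
$$R_\lambda=\frac{K_\lambda+\tau I}{1+\tau}=I+B_\lambda,$$
where $B_\lambda$ has zero diagonal. Rescaling $y$ preserves rays, so in this section we may define $F$, $D$ and $\ell$ using $R_\lambda$.

Hadamard's inequality gives $D(\lambda)<0=D(0)$ for $\lambda>0$. Since $\operatorname{tr}B_\lambda=0$,
$$D(\lambda)=-\tfrac12\|B_\lambda\|_{\rm F}^2\,(1+o(1))\qquad(\lambda\to0).\tag{10}$$

For nonconstant $y$, the function $\ell$ is jointly continuous in $y$ and $\lambda\in[0,\infty]$, with values in $(-\infty,+\infty]$. When $\tau=0$, continuity at $\lambda=\infty$ follows from (9) and Lemma 7.

Consequently, *limits of minimisers are minimisers*, even when both $y$ and $\lambda_-$ vary. Indeed, compare each minimiser with $\max(\lambda,\lambda_-)$ for a fixed $\lambda$, and pass to the limit.

**Step 1: a criterion for a jump.** Suppose $v$ is nonconstant and $F_v(\lambda)>F_v(0)$ for all $\lambda>0$, including $\lambda=\infty$ when $\tau>0$. Define
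$$H(\lambda)=\frac{-D(\lambda)}{F_v(\lambda)-F_v(0)}>0,$$
and suppose that
$$\lim_{\lambda\to0}H(\lambda)<\sup_{\lambda>0}H(\lambda).\tag{11}$$
We show that the conclusion of (a) holds for a neighbourhood $U$ of $v$.

The function $H$ has a finite limit at infinity. For $\tau=0$ this limit is $0$, by (9) and Lemma 7. So $H$ is bounded. Choose $s_1,s_2$ with $H(0+)<s_1<\sup H<s_2$, and then $\lambda_2\in(0,\infty)$ with $H<s_1$ on $(0,\lambda_2]$. We have
$$\ell(\lambda\mid\sqrt s\,v)-\ell(0\mid\sqrt s\,v)=(F_v(\lambda)-F_v(0))\,(s-H(\lambda)).$$
Thus, for the data $\sqrt s\,v$ and $\lambda_-=0$:

- no minimiser lies in $(0,\lambda_2]$ when $s\in[s_1,s_2]$;
- all minimisers exceed $\lambda_2$ when $s=s_1$;
- the only minimiser is $0$ when $s=s_2$.

Let $\eta=\phi(|x_0-x_1|/\lambda_2)^2/(1+\tau)>0$. Conditioning on the first observation alone shows that
$$P_\lambda^2(x_0)\le1-\eta\qquad(\lambda\ge\lambda_2).$$
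Since $P_\lambda^2(x_0)\to1$ as $\lambda\to0$, there is $\lambda_1\in(0,\lambda_2)$ with
$$P_\lambda^2(x_0)\ge1-\eta/2\qquad(\lambda\le\lambda_1).$$

Limits of minimisers are minimisers, and $[s_1,s_2]\times[0,\infty]$ is compact. Hence there are a neighbourhood $U$ of $v$ and $\lambda_0\in(0,\lambda_1)$ such that, for the data $\sqrt s\,u$ with $u\in U$ and any $\lambda_-\le\lambda_0$:

- no minimiser lies in $[\lambda_1,\lambda_2]$ when $s\in[s_1,s_2]$;
- all minimisers exceed $\lambda_2$ when $s=s_1$;
- all minimisers are below $\lambda_1$ when $s=s_2$.

Any selection rule therefore splits $[s_1,s_2]$ into two nonempty sets, according to whether $\hat\lambda<\lambda_1$ or $\hat\lambda>\lambda_2$. By connectedness, some $s_*$ lies in the closure of both.

At $\sqrt{s_*}\,u$ there is a minimiser on each side of $[\lambda_1,\lambda_2]$. In every neighbourhood of this point the selected predictive variance oscillates by at least $\eta/2$.

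**Step 2: proof of (a).** Label the design so that $x_1,x_2$ is a closest pair. Put $v=e_1-e_2$ and $\theta=(B_\lambda)_{12}>0$. All entries of $B_\lambda$ lie in $[0,\theta]$. From $R_\lambda^{-1}\succeq2I-R_\lambda=I-B_\lambda$ we get
$$F_v(\lambda)-F_v(0)\ge2\theta.$$
By (10), $H(\lambda)=O(\theta)\to0$ as $\lambda\to0$. Since $H>0$, condition (11) holds.

**Step 3: proof of (b).** Label the points so that $h=|x_1-x_2|$. Put $\theta=\phi(h/\lambda)/(1+\tau)$ and $\theta'=\phi(h'/\lambda)/(1+\tau)$. A Matérn kernel satisfies $\phi(t)\sim Ct^{\nu-1/2}e^{-ct}$ as $t\to\infty$. So $h<h'<2h$ implies
$$\theta'=o(\theta)\quad\text{and}\quad\theta^2=o(\theta')\qquad(\lambda\to0).$$

Take $v=e_1$ and write
$$R_\lambda=\begin{pmatrix}1&b^T\\b&R'\end{pmatrix},\qquad\psi=b^T(R')^{-1}b\in(0,1).$$
Then $F_v(\lambda)-F_v(0)=\psi/(1-\psi)>0$ and $D=\log(1-\psi)+\log\det R'$. As $\lambda\to0$ we have $\psi\asymp\theta^2$, and (10) applied to $R'$ gives $-\log\det R'\asymp\theta'^2$. Hence
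$$H(\lambda)=1+O(\theta^2)+\frac{1-\psi}{\psi}\,(-\log\det R').$$
The last term is positive and of order $\theta'^2/\theta^2$. It tends to $0$, but it dominates $\theta^2$. Thus $H(0+)=1$ and $H(\lambda)>1$ for small $\lambda$, which proves (11).

Intersect the resulting neighbourhood of $e_1$ with the open positive orthant. For $y$ with positive entries and small $\lambda>0$,
$$\ell(\lambda\mid y)-\ell(0\mid y)\le-2y_1y_2\theta+O(\theta^2)<0.$$
So $0$ is not a minimiser. When $\tau=0$, neither is $\infty$. ∎

## 7. Proof of Theorem 4

**(a)** Let $\nu<2$ and let $y$ be nonconstant. Lemma 5 gives $(K_\lambda^{-1})_{jj}\le C\lambda^{2\nu}$. By the Cauchy–Schwarz inequality and (6),
$$|K_\lambda^{-1}y|\ge F_y(\lambda)/|y|\ge c/\omega_1(\lambda).$$
Therefore
$$\ell_{\rm CV}(\lambda\mid y)\ge c\lambda^{-2\nu}\omega_1(\lambda)^{-2}-2\nu n\log\lambda-C.$$
The first term has order $\lambda^{2\nu}$ for $\nu<1$, order $\lambda^2/\log^2\lambda$ for $\nu=1$, and order $\lambda^{4-2\nu}$ for $1<\nu<2$. In each case $\ell_{\rm CV}\to+\infty$.

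Now let $\nu\ge2$. Take $X=\{-x,0,x\}$ with $x\ne0$, and $y=t(-1,0,1)^T$. The range of $Q_2$ is spanned by $(1,-2,1)^T$, so each coordinate vector has degree $2$. By (6), $(K_\lambda^{-1})_{jj}\asymp1/\omega_2(\lambda)$ for all $j$.

Since $\Phi$ is even, $y$ is an eigenvector of $K_\lambda$. It lies in $\operatorname{ran}Q_1$, so by Lemma 5 its eigenvalue is comparable to $\omega_1(\lambda)=\lambda^{-2}$. Hence, with $C$ independent of $t$,
$$\ell_{\rm CV}(\lambda\mid y)\le Ct^2\lambda^4\omega_2(\lambda)+3\log\omega_2(\lambda)+C.$$
For $\nu>2$ the right-hand side is $-12\log\lambda+O(1)$ for every $t$. For $\nu=2$ it is $(Ct^2-12)\log\lambda+O(\log\log\lambda)$, which tends to $-\infty$ for all sufficiently small $t\ne0$.

**(b)** By (5) and (6),
$$\ell_{\rm prof}(\lambda)=\sum_ln_l\log\frac{\omega_l(\lambda)}{\omega_k(\lambda)}+O(1)=2(n\kappa_k-S)\log\lambda+O(\log\log\lambda).\qquad∎$$
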